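\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sph}[1]{\mathbb{S}^{#1}}
\newcommand{\eps}{\varepsilon}

\title[A $3$-adic obstruction and the minimum $4$-design]{A $3$-adic Obstruction and the Minimum Spherical $4$-Design on the Two-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the smallest equal-weight spherical $4$-design on $\Sph{2}$ has twelve points. The two known proofs exclude eleven points by the geometry of plane curves and by a semidefinite-programming certificate, respectively. We exclude ten and eleven points together, by comparing $3$-adic absolute values in the identity $G^2=\frac N3G$ for the Gram matrix of an $N$-point design.

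With another prime in place of $3$, the argument also shows that no spherical $4$-design on $\Sph{d-1}$ has $d(d+3)/2+2$ points when $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent\textbf{Main result and scope.}
Points $x_1,\dots,x_N\in\Sph{d-1}$, with $N\ge1$, form an \emph{equal-weight spherical $t$-design} \cite{DGS} when
\[
 \frac1N\sum_{j=1}^Nf(x_j)=\int_{\Sph{d-1}}f\,d\omega
 \qquad\text{for all polynomials $f$ with }\deg f\le t,
\]
where $\omega$ is normalised surface measure. Write $N_4(\Sph{2})$ for the least size of a $4$-design on $\Sph{2}$. Hardin and Sloane \cite{HS92} conjectured that this number is twelve. Singh and Singh Parmar \cite{SP} proved the conjectured value, and Glazyrin and Nozaki \cite{GN} gave a second proof. This paper gives a third, much shorter one.

\begin{theorem}\label{thm:main}
An equal-weight spherical $4$-design on $\Sph{2}$ cannot have fewer than twelve points; in particular, the sizes $9$, $10$ and $11$ do not occur. The regular icosahedron is such a design, so
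\[
 N_4(\Sph{2})=12 .
\]
\end{theorem}

The proof allows repeated points. Beyond linear algebra, it uses only the addition formula for spherical harmonics and the fact that the $3$-adic absolute value extends from $\Q$ to $\C$.

\medskip
\noindent\textbf{Corank two.}
Following \cite{SP}, we call $c=N-d(d+3)/2$ the \emph{corank} of an $N$-point $4$-design on $\Sph{d-1}$. Eleven points on $\Sph{2}$ have corank two. Whether corank two occurs for $d\ge4$ is posed as an open problem in \cite{SP}. Our method answers this except for $d=4$.

\begin{theorem}[Corank-two nonexistence]\label{thm:corank-two}
If $d=3$ or $d\ge5$, then no spherical $4$-design on $\Sph{d-1}$ has exactly $d(d+3)/2+2$ points.
\end{theorem}

\medskip
\noindent\textbf{How Theorem~\ref{thm:main} is proved.}
For $N\le11$ one can attach a nonzero complex number $\zeta_i$ to each point so that, for $i\ne j$, the inner product $x_i\cdot x_j$ solves a quadratic equation depending only on $\zeta_i/\zeta_j$. For $N=10$ or $11$, this equation controls the $3$-adic size of $x_i\cdot x_j$. One entry of the identity $G^2=\frac N3G$ then forces all the $\zeta_i$ to have the same $3$-adic size, and a second entry gives a contradiction. Nine points are excluded by the irrationality of $\sqrt6$.

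\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:notation} states the two standard tools, and Section~\ref{sec:identities} derives the identities we need. Section~\ref{sec:three-adic} contains the $3$-adic argument, and Section~\ref{sec:minimum} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:further}, which that proof does not use, establishes Theorem~\ref{thm:corank-two}.

\medskip
\noindent\textbf{Related work.}
The bound $N\ge9$ comes from \cite{DGS}, and the case of equality belongs to the theory of tight designs \cite{BD}. Ten points are excluded in \cite{SP} and in \cite{GN}, where this case is credited to Gorbachev. The difficult case is eleven. In \cite{SP} it is treated with a harmonic cubic, a Hermitian matrix of quartics, the Cayley--Bacharach theorem and a spinor normal form. In \cite{GN} it is treated with an exact certificate for a three-point semidefinite programme. That programme also excludes many sizes in higher dimensions, so it may cover individual cases of Theorem~\ref{thm:corank-two}.

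Our starting point, Lemma~\ref{lem:identities}, is not new. It is the Naimark complement of \cite{SP}, or equivalently the duality of Mimura \cite{Mimura} used in \cite{GN}; Cheng and Yu \cite{CY} use similar phases on $\Sph{3}$. The short nine-point argument also appears in \cite{SP}. We reprove both. Applying an extended $p$-adic absolute value to a real configuration is the idea behind Monsky's theorem on dissections of a square \cite{Monsky}. Primes dividing $d$ are used in \cite{SP} at corank one, to prove that certain kernel polynomials are irreducible. The contribution here is the argument of Section~\ref{sec:three-adic}, which does not require the inner products to be algebraic or to lie in a known finite set.

\section{Notation and standard tools}\label{sec:notation}

Throughout, $d\ge2$, the points $x_1,\dots,x_N\in\Sph{d-1}$ form a $4$-design, and
\[
 t_{ij}=x_i\cdot x_j,\qquad D=\frac{d(d+3)}2,\qquad c=N-D .
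\]

\subsection{The reproducing kernel}

The real polynomial functions of degree at most two on $\Sph{d-1}$ form a space of dimension $D$. Let $\phi_1,\dots,\phi_D$ be a basis that is orthonormal in $L^2(\omega)$. The addition formula \cite{DGS}, summed over the degrees $0,1,2$, gives
\[
 \sum_{\alpha=1}^D\phi_\alpha(x)\phi_\alpha(y)=K(x\cdot y),
 \qquad
 K(t)=\frac d2\bigl((d+2)t^2+2t-1\bigr).
\]
Note that $K(1)=D$.

\subsection{Non-archimedean absolute values}

\begin{fact}\label{fact:extension}
For each prime $p$ there is a function $|\cdot|_p:\C\to[0,\infty)$, vanishing only at $0$, such that
\[
 |zw|_p=|z|_p|w|_p,\qquad |z+w|_p\le\max\{|z|_p,|w|_p\},
\]
$|p|_p=1/p$, and $|n|_p=1$ for every integer $n$ prime to $p$.
\end{fact}

This is classical. Take a transcendence basis $T$ of $\C$ over $\Q$, and assign to each polynomial in $\Q[T]$ the largest $p$-adic absolute value of its coefficients. By Gauss's lemma this defines a non-archimedean absolute value on $\Q(T)$, and such an absolute value extends to every algebraic extension \cite[Chapter~II, \S8]{Neukirch}.

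We also use the usual consequence of these properties:
\begin{equation}\label{eq:dominant}
 |z+w|_p=|z|_p\qquad\text{whenever }|w|_p<|z|_p .
\end{equation}

\section{Two identities at corank at most two}\label{sec:identities}

\begin{lemma}[Gram and phase identities]\label{lem:identities}
We have $c\ge0$, and for all $i,k$,
\begin{equation}\label{eq:gram}
 \sum_{j=1}^Nt_{ij}t_{jk}=\frac Nd\,t_{ik}.
\end{equation}
If $c\le2$, there are nonzero complex numbers $\zeta_1,\dots,\zeta_N$ with
\begin{equation}\label{eq:phase}
 (d+2)t_{ij}^2+2t_{ij}-1
 =-\frac cd\left(\frac{\zeta_i}{\zeta_j}+\frac{\zeta_j}{\zeta_i}\right)
 \qquad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:gram} is the design condition for $f(x)=(x_i\cdot x)(x\cdot x_k)$, whose integral is $t_{ik}/d$.

The products $\phi_\alpha\phi_\beta$ have degree at most four. Hence the columns of the $N\times D$ matrix $(\phi_\alpha(x_i))$ are orthogonal and have squared length $N$. So $c\ge0$, and we can append $c$ columns to obtain $\sqrt N$ times an orthogonal matrix. Let $u_i\in\R^c$ be the appended part of row $i$. Orthogonality of the rows says that
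\[
 K(t_{ij})+u_i\cdot u_j=N\delta_{ij}.
\]
In particular $u_i\cdot u_i=c$. If $c\le2$, regard $\R^c$ as a subspace of $\R^2=\C$ and write $u_i=\sqrt c\,\zeta_i$ with $\zeta_i\bar\zeta_i=1$. Then $u_i\cdot u_j=\frac c2(\zeta_i/\zeta_j+\zeta_j/\zeta_i)$, which gives \eqref{eq:phase}.
\end{proof}

\section{Ten and eleven points: the \texorpdfstring{$3$}{3}-adic contradiction}\label{sec:three-adic}

\begin{proposition}\label{prop:ten-eleven}
A spherical $4$-design on $\Sph{2}$ cannot have ten or eleven points.
\end{proposition}

\begin{proof}
Suppose that $d=3$ and $N\in\{10,11\}$, so that $c\in\{1,2\}$. Neither $N$ nor $c$ is divisible by $3$, so
\[
 |N/3|_3=|c/3|_3=3 .
\]
Number the points so that $|\zeta_1|_3\le\dots\le|\zeta_N|_3$, and for $i\le j$ put $\rho_{ij}=|\zeta_j/\zeta_i|_3\ge1$.

\smallskip
(i) \emph{The size of an inner product.} We claim that for $i\le j$,
\begin{equation}\label{eq:size}
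 |t_{ij}|_3^2\le3\rho_{ij},\qquad\text{with equality if }\rho_{ij}>1 .
\end{equation}
This is clear for $i=j$. For $i<j$ put $t=t_{ij}$ and $q=5t^2+2t-1$. By \eqref{eq:phase} and \eqref{eq:dominant}, we have $|q|_3\le3\rho_{ij}$, with equality if $\rho_{ij}>1$. If $|t|_3>1$, then $|q|_3=|t|_3^2$ by \eqref{eq:dominant}, and the claim follows. If $|t|_3\le1$, then $|q|_3\le1$, so $\rho_{ij}=1$ and the claim again holds.

\smallskip
(ii) \emph{All the $\zeta_i$ have the same size.} Apply \eqref{eq:gram} with $(i,k)=(1,N)$. Since $\rho_{1j}\rho_{jN}=\rho_{1N}$ for every $j$, the bound \eqref{eq:size} gives
\[
 3\,|t_{1N}|_3\le\max_j|t_{1j}|_3\,|t_{jN}|_3\le3\sqrt{\rho_{1N}} .
\]
Thus $|t_{1N}|_3^2\le\rho_{1N}<3\rho_{1N}$. The equality clause of \eqref{eq:size} forces $\rho_{1N}=1$, and hence $\rho_{ij}=1$ for all $i\le j$.

\smallskip
(iii) \emph{The largest inner product.} Choose $i,k$ to maximise $M=|t_{ik}|_3$. Then $M\ge1$ because $t_{11}=1$, and $M^2\le3$ by (i) and (ii). But \eqref{eq:gram} gives $3M\le M^2$, so $M\ge3$. This is a contradiction.
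\end{proof}

\section{The exact minimum}\label{sec:minimum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=3$. Lemma~\ref{lem:identities} gives $N\ge9$, and Proposition~\ref{prop:ten-eleven} excludes $N=10$ and $N=11$. If $N=9$, then $c=0$, and \eqref{eq:phase} gives $5t_{1j}=-1\pm\sqrt6$ for $j\ne1$. The design condition for $f(x)=x_1\cdot x$ now reads
\[
 0=5\sum_{j=1}^9t_{1j}=-3+n\sqrt6
\]
for some integer $n$, which is impossible. Hence $N\ge12$.

For the regular icosahedron, the inner products of any vertex with the twelve vertices are $\pm1$, once each, and $\pm1/\sqrt5$, five times each. Their $k$th powers have averages $0,\frac13,0,\frac15$ for $k=1,2,3,4$, which agree with $\frac12\int_{-1}^1t^k\,dt$. So the Legendre polynomials satisfy $\sum_{i,j}P_\ell(t_{ij})=0$ for $1\le\ell\le4$. By the addition formula, this sum is a positive multiple of $\sum_Y\bigl(\sum_iY(x_i)\bigr)^2$, where $Y$ runs over an orthonormal basis of the real harmonics of degree $\ell$. Thus every harmonic of degree $1$ to $4$ sums to zero over the vertices, and they form a $4$-design.
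\end{proof}

\section{Higher dimensions and open problems}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{thm:corank-two}]
Suppose that $c=2$. Since $d$ does not divide $4$, there is a prime $p$ with $|d|_p<|4|_p$. Put
\[
 \eps=|2|_p\le1,\qquad \beta=|2/d|_p,\qquad\text{so that }\beta>1/\eps\ge1 .
\]
By \eqref{eq:dominant} we have $|d+2|_p=\eps$. Also $N/d=(d+3)/2+2/d$ and $|(d+3)/2|_p\le1/\eps$, so $|N/d|_p=\beta$. Order the points by increasing $|\zeta_i|_p$, and put $\rho_{ij}=|\zeta_j/\zeta_i|_p$ for $i\le j$.

Let $q=(d+2)t^2+2t-1$. If $\eps|t|_p^2>1$, then $|t|_p>1$, the first term dominates, and $|q|_p=\eps|t|_p^2$. Otherwise all three terms have absolute value at most $1$, and $|q|_p\le1$. As in step (i) above, \eqref{eq:phase} therefore gives, for $i\le j$,
\[
 \eps|t_{ij}|_p^2\le\beta\rho_{ij},\qquad\text{with equality if }\rho_{ij}>1 .
\]
Now \eqref{eq:gram} yields $\beta|t_{1N}|_p\le(\beta/\eps)\sqrt{\rho_{1N}}$. Hence $\eps|t_{1N}|_p^2\le\rho_{1N}/\eps<\beta\rho_{1N}$, and so $\rho_{1N}=1$. It follows that $M=\max_{i,k}|t_{ik}|_p$ satisfies $1\le M^2\le\beta/\eps<\beta^2$. But \eqref{eq:gram} gives $\beta M\le M^2$, a contradiction.
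\end{proof}

For $d=2$ the regular heptagon has corank two, so some restriction on $d$ is necessary. The argument does not decide the case $d=4$, that is, sixteen points on $\Sph{3}$. Nor does it reach the sizes $13$ and $15$ on $\Sph{2}$, which are conjectured in \cite{HS92} not to occur: there the vectors $u_i$ no longer lie in a plane.

\end{document}
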